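\documentclass[a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}

\title{Boardman's whole-plane obstruction group \\ in terms of differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18G40, 55T05, 03E02}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\let\ker\relax
\DeclareMathOperator{\ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\cok}{Cok}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\Rlim}{Rlim}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cI}{\mathcal{I}}
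\newcommand{\longto}{\longrightarrow}
\renewcommand{\:}{\colon}

\begin{document}

\begin{abstract}
We express Boardman's whole-plane obstruction group $W$ of an arbitrary
exact couple in terms of the differentials in its spectral sequence, up
to extension problems. It follows that Boardman's sufficient criterion
for $W=0$ is also necessary, and that the spectral sequence determines the
cardinality of $W$. Over a noetherian ring, it always determines the
module $W$ if and only if the ring is semisimple. We also characterize
the linearly ordered sets over which the colim-lim interchange morphism
of a Cartan--Eilenberg system is always injective, or always surjective.
\end{abstract}

\maketitle

\section{Introduction}

Boardman \cite{Boa99} proved that a conditionally convergent whole-plane
spectral sequence converges strongly when two obstruction groups vanish.
The first, $RE^\infty$, can be read off from the spectral sequence.
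The second, $W$, is defined in terms of the underlying exact couple.
For the exact couples of a Cartan--Eilenberg system $(H,\partial)$,
Helle and Rognes \cite{HR19} showed that the interchange morphism
$$
\kappa \: \colim_j \lim_i H(i,j) \longto \lim_i \colim_j H(i,j)
$$
is surjective with kernel $W$. This description also uses more than the
spectral sequence. The known link between $W$ and the differentials is a
sufficient criterion \cite[8.1]{Boa99}, \cite[5.3, 5.4]{HR19}, recently
restated in terms of crossing differentials in \cite{Wu26}. It says that
$W$ vanishes in internal degree $t$ under the following condition.
\begin{itemize}
\item[$(B_t)$] There are integers $a\le b$ such that
$d^r_s \: (E^r_s)_{t+1} \to (E^r_{s-r})_t$ is zero whenever $s>b$ and
$s-r\le a$.
\end{itemize}

We calculate $W$ from the differentials, for every exact couple. Let
$\Delta_{u,s}$ be the image of the differential from filtration $s$ to
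filtration $u$. Our main result, Theorem~\ref{thm:main}, gives in each
internal degree a bijection
$$
\Phi \: \colim_j \lim_i \bigoplus_{u>i,\ s>j} \Delta_{u,s} \longto W \,.
$$
In general $\Phi$ depends on choices and is not additive. It can be chosen
to be linear when the $\Delta_{u,s}$ are projective, and it is linear and
natural when the long differentials are nested. We deduce in
Theorem~\ref{thm:size} that
$$
|W_t| = \nu_t^{\aleph_0} \,, \qquad\text{where}\qquad
\nu_t = \min_{a\le b}\ \Bigl| \bigoplus_{u\le a,\ s>b} (\Delta_{u,s})_t \Bigr| \,.
$$
In particular, \emph{$W_t=0$ if and only if $(B_t)$ holds}. So for a couple
that converges conditionally to the colimit, strong convergence is a
property of the spectral sequence alone (Theorem~\ref{thm:convergence}).
One would like the spectral sequence to determine $W$ as a module.
Theorem~\ref{thm:rings} shows that this is true over semisimple rings
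and false over every other noetherian ring. We do not settle this question
for non-noetherian rings.

We also find the range of validity of the surjectivity theorem
of \cite{HR19}. Cartan--Eilenberg systems can be indexed by any linearly
ordered set $\cI$, and Theorem~\ref{thm:orders} characterizes the $\cI$
for which $\kappa$ is always injective, and those for which it is always
surjective. Surjectivity fails for $\omega_1^{\mathrm{op}}+\omega$.
For $\omega_2^{\mathrm{op}}+\omega$ it fails in the constructible universe,
but holds under the Proper Forcing Axiom.

Some earlier work is close to ours. Cieliebak and Frauenfelder \cite{CF11}
proved that $\kappa$ is surjective for Morse homology with field
coefficients, and used nested differentials to give an example where it is
not injective. The necessity of $(B_t)$ is akin to the boundedness of
complete torsion modules \cite{Bha19}. It is also akin to Melikhov's theorem
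\cite{Mel22} that certain direct sequences of limits or derived limits
have trivial colimit only if they are ind-trivial, whose proof uses
infinite sums much as we do. The colorings in Section~\ref{sec:orders}
and their associated trees come from \cite{Tod87} and \cite{LHR21}.

Section~\ref{sec:review} fixes notation and states the results that we quote.
In Section~\ref{sec:kappa} we identify $W$ with an interchange kernel for
all exact couples, and describe it by a module with two filtrations.
Section~\ref{sec:long} contains the main theorem, and
Sections~\ref{sec:conv} and~\ref{sec:ext} treat convergence and extension
problems. Section~\ref{sec:orders} concerns general linear orders.
In Section~\ref{sec:spectra} we calculate $W$ for a Tate spectral
sequence where its vanishing was left open in \cite{HR19}.

\section{Exact couples and Cartan--Eilenberg systems} \label{sec:review}

Let $R$ be a nonzero ring. Modules are left $R$-modules, graded by an
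internal degree $t\in\bZ$, and limits and colimits are formed degreewise.
Recall that the derived limit $\Rlim$ of towers is right exact and vanishes
on towers of surjections.

\begin{definition}[\cite{Mas52}]
An \emph{exact couple} $(A,E)$ consists of modules $A_s$ and $E_s$, for
$s\in\bZ$, and exact sequences
$$
A_{s-1} \overset{\alpha}\longto A_s \overset{\beta}\longto E_s
\overset{\gamma}\longto A_{s-1} \overset{\alpha}\longto A_s \,.
$$
We grade $A$ so that $\alpha$ and $\beta$ have internal degree $0$
and $\gamma$ has internal degree $-1$. The associated spectral
sequence has $E^r_s=Z^r_s/B^r_s$, where
$$
Z^r_s=\gamma^{-1}\im(\alpha^{r-1}\: A_{s-r}\to A_{s-1}) \,, \qquad
B^r_s=\beta\ker(\alpha^{r-1}\: A_s\to A_{s+r-1}) \,.
$$
The differential $d^r_s\: E^r_s\to E^r_{s-r}$ sends $[x]$ to $[\beta y]$
when $\gamma x=\alpha^{r-1}y$. Its image is $B^{r+1}_{s-r}/B^r_{s-r}$.
Let $E^\infty_s=\bigcap_r Z^r_s/\bigcup_r B^r_s$ and
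$RE^\infty_s=\Rlim_r Z^r_s$.
\end{definition}

\begin{definition}[\cite{Boa99}]
Let $A_\infty=\colim_s A_s$, $A_{-\infty}=\lim_s A_s$ and
$RA_{-\infty}=\Rlim_s A_s$. Write $K_s$ and $F_s$ for the kernel and the image
of $A_s\to A_\infty$, and put
$$
W=\colim_s \Rlim_r \bigl(K_s\cap \alpha^r A_{s-r}\bigr) \,.
$$
The couple \emph{converges conditionally to the colimit} if
$A_{-\infty}=RA_{-\infty}=0$, and \emph{to the limit} if $A_\infty=0$.
The spectral sequence \emph{converges strongly} to $A_\infty$ if
$\lim_s F_s=\Rlim_s F_s=0$ and the canonical injections
$F_s/F_{s-1}\to E^\infty_s$ are isomorphisms. Strong convergence to
$A_{-\infty}$ is defined in the same way, using the filtration by
the kernels of $A_{-\infty}\to A_s$.
\end{definition}

\begin{theorem}[{\cite[8.10, 8.13]{Boa99}, \cite[3.9]{HR19}}] \label{thm:boardman}
(a) Suppose that $(A,E)$ converges conditionally to the colimit. The spectral
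sequence converges strongly to $A_\infty$ if and only if $RE^\infty=0$ and
$W=0$. If only $RE^\infty=0$, then $F_s/F_{s-1}\cong E^\infty_s$,
$\Rlim_s F_s=0$ and $\bigcap_s F_s\cong W$.

(b) Suppose that $(A,E)$ converges conditionally to the limit. Then
$RE^\infty=0$ and $W=0$ if and only if $RA_{-\infty}=0$ and the spectral
sequence converges strongly to $A_{-\infty}$.
\end{theorem}

\begin{definition}[{\cite[XV.7]{CE56}, \cite[4.2]{HR19}}]
Let $\cI$ be a linearly ordered set. An \emph{$\cI$-system} consists of modules
$H(i,j)$ for $i\le j$, covariantly functorial in both variables, and natural
morphisms $\partial\: H(j,k)\to H(i,j)$ of degree $-1$ for $i\le j\le k$,
such that
$$
\dots\longto H(i,j)\longto H(i,k)\longto H(j,k)\overset{\partial}\longto H(i,j)\longto\dots
$$
is exact. A \emph{Cartan--Eilenberg system} is a $\bZ$-system.
\end{definition}

\begin{example} \label{ex:cone}
A functor $X$ from $\cI$ to chain complexes gives an $\cI$-system
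with $H(i,j)=H_*(\cone(X_i\to X_j))$. For $\cI=\bZ$ it also gives an
exact couple, with $A_s=H_*(X_s)$ and $E_s=H(s-1,s)$.
\end{example}

\begin{theorem}[{\cite[5.2, 6.3, 6.5, 6.7, 7.5]{HR19}}] \label{thm:HR}
For a Cartan--Eilenberg system, $\kappa$ is surjective. The exact
couple with $A_s=\colim_k H(s,k)$ and $E_s=H(s-1,s)$, graded according to
our convention, has the same spectral sequence as $H$, and
$W\cong\ker(\kappa)$ in each degree. The same holds for the couple in
Example~\ref{ex:cone}.
\end{theorem}

\section{The interchange morphism of an exact couple} \label{sec:kappa}

Let $(A,E)$ be any exact couple. For $i\le j$ put
$$
K(i,j)=K_j/\alpha^{j-i}K_i \,,\qquad C(i,j)=A_j/\alpha^{j-i}A_i \,.
$$
Note that $K_j\cap\alpha^{j-i}A_i=\alpha^{j-i}K_i$ and $\colim_j K_j=0$.

\begin{proposition} \label{prop:kappa}
There is a natural isomorphism $W\cong\colim_j\lim_i K(i,j)$, and a natural
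exact sequence
$$
0\to W\longto \colim_j\lim_i C(i,j)\overset{\kappa}\longto
\lim_i\colim_j C(i,j)\to 0 \,.
$$
\end{proposition}

\begin{proof}
Taking limits over $i$ in $0\to\alpha^{j-i}K_i\to K_j\to K(i,j)\to0$ gives
an exact sequence
$$
K_j\longto\lim_i K(i,j)\longto\Rlim_i\alpha^{j-i}K_i\to 0 \,.
$$
Its colimit over $j$ is the first isomorphism. Next, the sequences
$0\to K(i,j)\to C(i,j)\to F_j/F_i\to 0$ remain exact after applying
$\colim_j\lim_i$, because the $K(i,j)$ form a tower of surjections.
We have $\colim_j C(i,j)=A_\infty/F_i$, so it remains to see that the injection
$\colim_j\lim_i F_j/F_i\to\lim_i A_\infty/F_i$ is onto. If $(x_i)_i$ lies
in the target, then $x_0\in F_j/F_0$ for some $j\ge0$, and hence
$x_i\in F_j/F_i$ for all $i\le0$.
\end{proof}

\begin{definition} \label{def:M}
For $u<s$ let $\Delta_{u,s}=\im(d^{s-u}_s)\subset E^{s-u}_u$, and for $u\ge s$ let
$\Delta_{u,s}=0$. Given integers $a\le b$, let $M=\alpha^{b-a}K_a\subset A_b$ and
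$$
P_u=\alpha^{b-u}K_u \quad (u\le a) \,,\qquad
N_s=M\cap\ker(\alpha^{s-b}\: A_b\to A_s) \quad (s\ge b) \,.
$$
Thus $M=P_a\supset P_{a-1}\supset\dots$ and $0=N_b\subset N_{b+1}\subset\dots$,
with $\bigcup_s N_s=M$. Let $\hat M=\lim_i M/P_i$. For a submodule
$N\subset M$, let $\bar N=\lim_i (N+P_i)/P_i\subset\hat M$.
\end{definition}

The modules $(N+P_i)/P_i$ form a tower of surjections, so
\begin{equation} \label{eq:closure}
\hat M/\bar N\cong\lim_i M/(N+P_i) \,.
\end{equation}

\begin{lemma} \label{lem:bifiltered}
There are natural isomorphisms
$$
W\cong \hat M\Big/\bigcup_j \bar N_j \qquad\text{and}\qquad
\Delta_{u,s}\cong\frac{P_u\cap N_s}{(P_{u-1}\cap N_s)+(P_u\cap N_{s-1})}
\quad\text{for $u\le a$, $s>b$.}
$$
\end{lemma}

\begin{proof}
For $i\le a$ and $j\ge b$, the kernel of $K(i,j)\to K(a,j)$ is
$\alpha^{j-b}M/\alpha^{j-b}P_i$. So there is an exact sequence
$$
0\to M/(N_j+P_i)\longto K(i,j)\longto K(a,j)\to 0 \,,
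$$
and it remains exact under $\colim_j\lim_i$. Since $\colim_jK(a,j)=0$,
the first isomorphism follows from Proposition~\ref{prop:kappa}
and \eqref{eq:closure}.

Let $T_{u,s}=\ker(\alpha^{s-u}\: A_u\to A_s)$. Then
$\ker(\beta)\cap T_{u,s}=\alpha T_{u-1,s}$, and so
$$
\Delta_{u,s}=\beta T_{u,s}/\beta T_{u,s-1}
\cong T_{u,s}/(\alpha T_{u-1,s}+T_{u,s-1}) \,.
$$
The morphism $\alpha^{b-u}$ maps $T_{u,s}$ onto $P_u\cap N_s$, with
kernel $T_{u,b}\subset T_{u,s-1}$. It maps $\alpha T_{u-1,s}$ onto
$P_{u-1}\cap N_s$, and $T_{u,s-1}$ onto $P_u\cap N_{s-1}$. This gives the
second isomorphism.
\end{proof}

\section{Long differentials} \label{sec:long}

\begin{definition}
The \emph{module of long differentials} of a spectral sequence is
$$
L=\colim_j\lim_i\bigoplus_{u>i,\ s>j}\Delta_{u,s} \,,
$$
where the limit and the colimit are both formed along the projections.
\end{definition}

In the rest of this section we fix an internal degree $t$ and omit it from
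the notation. We also fix $a\le b$, and keep the notation of
Definition~\ref{def:M}.

\begin{definition}
Give the quadrant $\Omega=\Omega(a,b)=\{(u,s)\mid u\le a,\ s>b\}$ the product
order. Two pairs in $\Omega$ are \emph{nested} if they are incomparable, that is,
if they can be labeled so that $u'<u$ and $s'>s$. Let
$$
\Pi=\prod_{u\le a}\,\bigoplus_{s>b}\Delta_{u,s} \,.
$$
For a downward closed subset (a \emph{down-set}) $U\subset\Omega$, let
$\Pi_U\subset\Pi$ consist of the families supported in $U$, and let
$$
M_U=\sum_{(u,s)\in U}P_u\cap N_s\subset M \,.
$$
For the down-set $\Omega_j=\{(u,s)\in\Omega\mid s\le j\}$ we have $M_{\Omega_j}=N_j$.
\end{definition}

For $j\ge b$, the limit over $i$ in the definition of $L$ is the sum of
$\Pi/\Pi_{\Omega_j}$ and $\bigoplus_{u>a,\,s>j}\Delta_{u,s}$. The second
summand vanishes in the colimit over $j$, so
$$
L\cong\Pi\Big/\bigcup_j\Pi_{\Omega_j} \,.
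$$
Let $L_U\subset L$ and $W_U\subset W$ be the images of $\Pi_U$ and
$\bar M_U$, respectively.

For each $(u,s)\in\Omega$ choose a set-theoretic section
$\sigma_{u,s}\:\Delta_{u,s}\to P_u\cap N_s$ of the surjection in
Lemma~\ref{lem:bifiltered}, with $\sigma_{u,s}(0)=0$. Define
$$
\Phi\:\Pi\longto\hat M \,,\qquad
\Phi(x)=\sum_{(u,s)\in\Omega}\sigma_{u,s}(x_{u,s}) \,.
$$
Modulo each $P_i$ this is a finite sum.

\begin{lemma} \label{lem:expansion}
The function $\Phi$ is a bijection. For any down-set $U$ and $x,y\in\Pi$,
we have $\Phi(x)-\Phi(y)\in\bar M_U$ if and only if $x-y\in\Pi_U$.
In particular, $\bar M_U=\Phi(\Pi_U)$.
\end{lemma}

\begin{proof}
If $x-y\in\Pi_U$, then each term of $\Phi(x)-\Phi(y)$ lies in $M_U$, so
the sum lies in $\bar M_U$.

Suppose instead that $x_{u,s}\ne y_{u,s}$ for some $(u,s)\notin U$. Choose such
a pair with $u$ maximal, and then with $s$ maximal for this $u$. Every
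$(u',s')\in U$ satisfies $u'<u$ or $s'<s$, because $U$ is a down-set.
By maximality, so does every other pair at which $x$ and $y$ differ.
Hence the projection
$$
\hat M\longto M/(P_{u-1}+N_{s-1})
$$
sends $\bar M_U$ to zero, and sends $\Phi(x)-\Phi(y)$ to the class of
$m=\sigma_{u,s}(x_{u,s})-\sigma_{u,s}(y_{u,s})\in P_u\cap N_s$.
Suppose that $m=m'+m''$ with $m'\in P_{u-1}$ and $m''\in N_{s-1}$. Then
$m'=m-m''\in N_s$ and $m''=m-m'\in P_u$, so $m$ maps to zero in $\Delta_{u,s}$.
But its image is $x_{u,s}-y_{u,s}\neq0$. Therefore
$\Phi(x)-\Phi(y)\notin\bar M_U$. The case $U=\varnothing$ shows that $\Phi$
is injective.

For surjectivity, let $m\in P_u$. Then $m\in N_s$ for some $s>b$, and
$m-\sigma_{u,s}([m])$ lies in $P_{u-1}+(P_u\cap N_{s-1})$. By descending
induction on $s$, ending with $N_b=0$, the element $m$ is congruent modulo
$P_{u-1}$ to a finite sum $\sum_s\sigma_{u,s}(x_{u,s})$. Given
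$w\in\hat M$, we can therefore choose the families $(x_{u,s})_s$ for
$u=a,a-1,\dots$ in turn, so that after step $u$ the partial sum agrees with
$w$ in $M/P_{u-1}$. Then $\Phi(x)=w$. The last assertion is the case $y=0$.
\end{proof}

\begin{theorem} \label{thm:main}
For every exact couple, and in each internal degree, $\Phi$ induces a bijection
$$
\Phi\: L\longto W
$$
with $\Phi(0)=0$. It has the following properties.
\begin{enumerate}
\item[(a)] For each down-set $U$, we have $\Phi(x)-\Phi(y)\in W_U$ if and only
if $x-y\in L_U$.
\item[(b)] Let $U\subset V$ be down-sets, and suppose that the members of
$S=\{(u,s)\in V\setminus U\mid\Delta_{u,s}\ne0\}$ are pairwise nested.
Then $\Phi$ induces a natural $R$-linear isomorphism
$$
\prod_S\Delta_{u,s}\Big/\bigoplus_S\Delta_{u,s}\cong L_V/L_U
\overset{\cong}\longto W_V/W_U \,,
$$
which does not depend on the sections. In particular, if all the nonzero
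differentials indexed by $\Omega$ are pairwise nested, then
$W\cong\prod_\Omega\Delta_{u,s}/\bigoplus_\Omega\Delta_{u,s}$.
\item[(c)] If $\Delta_{u,s}$ is projective for each $(u,s)\in\Omega$, then
$\Phi$ can be chosen to be an $R$-linear isomorphism.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:expansion}, $x-y\in\Pi_{\Omega_j}$ if and only if
$\Phi(x)-\Phi(y)\in\bar N_j$. By Lemma~\ref{lem:bifiltered}, $\Phi$ therefore
descends to a bijection $L\to W$.

(a) We have $\Pi_{U\cup\Omega_j}=\Pi_U+\Pi_{\Omega_j}$. Since $\Phi$ is
additive on families with disjoint supports, Lemma~\ref{lem:expansion}
gives $\bar M_{U\cup\Omega_j}=\bar M_U+\bar N_j$. Now apply that
lemma to $U\cup\Omega_j$, for each $j$.

(b) The induced function $L_V/L_U\to W_V/W_U$ is a bijection by (a).
Let $(u,s)\in S$, and let $U'$ be the down-set of pairs strictly below
$(u,s)$. The kernel of $P_u\cap N_s\to\Delta_{u,s}$ is $M_{U'}$. A pair in
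$U'$ lies in $V$ and is comparable with $(u,s)$, so it is not in $S$.
Hence $\Pi_{U'}\subset\Pi_U$, and $\bar M_{U'}\subset\bar M_U$ by
Lemma~\ref{lem:expansion}. It follows that, for each $i$, the composite
$$
\Delta_{u,s}\overset{\sigma_{u,s}}\longto P_u\cap N_s\longto M/(M_U+P_i)
$$
is linear and independent of the section. For $(u,s)\in V\setminus S$ the
corresponding composite is zero. Summing, and using \eqref{eq:closure}, we find
that $\Pi_V\to\hat M/\bar M_U$ is linear and independent of all choices.
It is therefore natural for morphisms between couples that satisfy the hypothesis.

Finally, $S$ has at most one member with any given $u$, and at most one with any
given $s$. So $\Pi_V/\Pi_U=\prod_S\Delta_{u,s}$, and each $S\cap\Omega_j$ is
finite. This identifies $L_V/L_U$. For the last assertion take
$U=\varnothing$ and $V=\Omega$.

(c) Choose the sections $\sigma_{u,s}$ to be linear.
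\end{proof}

\begin{theorem} \label{thm:size}
For an exact couple and an internal degree $t$, let $\nu_t$ be the least
cardinality of $\bigoplus_{\Omega(a,b)}(\Delta_{u,s})_t$, as $a\le b$ vary. Then
$$
|W_t|=\nu_t^{\aleph_0} \,.
$$
In particular, $W_t=0$ if and only if $(B_t)$ holds, and otherwise
$|W_t|\ge2^{\aleph_0}$.
\end{theorem}

\begin{proof}
Write $\nu=\nu_t$, and choose $\Omega$ so that the minimum is attained. It is
then also attained on every quadrant contained in $\Omega$. By
Theorem~\ref{thm:main},
$|W|=|L|\le|\Pi|\le\nu^{\aleph_0}$. This settles the case $\nu=1$, which
is condition $(B_t)$.

Let $\nu>1$. Every quadrant then contains infinitely many pairs with
$\Delta_{u,s}\ne0$, so $\nu$ is infinite. We choose cardinals
$\lambda_n\ge2$, for $n\ge0$, such that $\prod_n\lambda_n=\nu^{\aleph_0}$, and such that
for each $n$ every quadrant contains a pair with $|\Delta_{u,s}|\ge\lambda_n$.
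If $\nu=\aleph_0$, let $\lambda_n=2$. If $\nu$ is uncountable, it is
the supremum of the countably many cardinals $|\Delta_{u,s}|$ in any quadrant
contained in $\Omega$. When $\nu$ has uncountable cofinality the supremum is
attained, and we let $\lambda_n=\nu$. Otherwise we take an increasing sequence of
infinite cardinals $\lambda_n<\nu$ with supremum $\nu$; its product is $\nu^{\aleph_0}$
by \cite[Lemma~5.9]{Jec03}.

Let $\varphi\:\mathbb N\to\mathbb N$ take each value infinitely often.
Inductively choose $(u_m,s_m)\in\Omega$, with $u_m$ strictly decreasing and
$s_m$ strictly increasing, together with injections
$g_m\:\lambda_{\varphi(m)}\to\Delta_{u_m,s_m}$. To $z\in\prod_n\lambda_n$
assign the family in $\Pi$ with entry $g_m(z_{\varphi(m)})$ at $(u_m,s_m)$,
and zero elsewhere. The families assigned to distinct $z$ differ for
infinitely many $m$, so they have distinct images in $L$. Hence
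$|L|\ge\nu^{\aleph_0}$.
\end{proof}

\begin{corollary} \label{cor:CE}
For a Cartan--Eilenberg system, Theorems~\ref{thm:main} and~\ref{thm:size} hold
with $\ker(\kappa)$ in place of $W$. In particular, $\kappa$ is an isomorphism
in degree $t$ if and only if $(B_t)$ holds.
\end{corollary}

\begin{proof}
Apply them to the exact couple in Theorem~\ref{thm:HR}.
\end{proof}

\begin{proposition}
Let $f\:(A,E)\to(A',E')$ be a morphism of exact couples. If
$f\:\Delta_{u,s}\to\Delta'_{u,s}$ is injective (resp.\ surjective) in degree $t$
for all $(u,s)$ in some quadrant, then so is $f\: W_t\to W'_t$.
\end{proposition}

\begin{proof}
In the injective case we can choose the sections so that
$\sigma'_{u,s}f=f\sigma_{u,s}$. Then $f\Phi=\Phi'f$, and $f\: L\to L'$ is injective
because $f\:\Pi\to\Pi'$ preserves supports. In the surjective case, choose
set-theoretic sections $\tau_{u,s}$ of $f\:\Delta_{u,s}\to\Delta'_{u,s}$
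that preserve zero, and let $\sigma'_{u,s}=f\sigma_{u,s}\tau_{u,s}$. Then
$\Phi'=f\Phi\tau$ on $\Pi'$, so $f$ is surjective on $W_t$.
\end{proof}

\begin{remark}
Even over a field, there is no isomorphism $L\cong W$ that is natural for
all exact couples. The pair $(\alpha,0)$ is a morphism from the shifted couple
$(A_{s-1},E_{s-1})_s$ to $(A_s,E_s)_s$. It induces zero on spectral sequences,
but an isomorphism on $W$.
\end{remark}

\section{Convergence} \label{sec:conv}

\begin{theorem} \label{thm:convergence}
Let $(A,E)$ converge conditionally to the colimit.
\begin{enumerate}
\item[(a)] The spectral sequence converges strongly to $A_\infty$ if and only if
$RE^\infty=0$ and $(B_t)$ holds for every~$t$.
\item[(b)] We have $|(A_\infty)_t|\ge\nu_t^{\aleph_0}$. In particular, $(B_t)$
holds whenever $|(A_\infty)_t|<2^{\aleph_0}$.
\item[(c)] If $R$ is semisimple and $RE^\infty=0$, then
$$
A_\infty\cong L\oplus\colim_j\prod_{s\le j}E^\infty_s \,.
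$$
\end{enumerate}
If instead $(A,E)$ converges conditionally to the limit, then the condition in
(a) holds if and only if $RA_{-\infty}=0$ and the spectral sequence converges
strongly to $A_{-\infty}$.
\end{theorem}

\begin{proof}
Part (a) and the last assertion follow from Theorems~\ref{thm:boardman}
and~\ref{thm:size}.

(b) The module $\Rlim_r\alpha^rA_{s-r}$ is a quotient of $RA_{-\infty}=0$.
So the short exact sequences
$$
0\to K_s\cap\alpha^rA_{s-r}\longto\alpha^rA_{s-r}\longto F_{s-r}\to0
$$
give surjections $\bigcap_iF_i\to\Rlim_r(K_s\cap\alpha^rA_{s-r})$, compatibly
in $s$. Thus $W$ is a subquotient of $A_\infty$, and Theorem~\ref{thm:size}
applies.

(c) Theorem~\ref{thm:boardman}(a) gives an exact sequence
$0\to W\to A_\infty\to\lim_iA_\infty/F_i\to0$, which splits. Here
$W\cong L$ by Theorem~\ref{thm:main}(c), and
$\lim_iA_\infty/F_i\cong\colim_j\lim_iF_j/F_i$ as in the proof of
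Proposition~\ref{prop:kappa}. Linear sections of the surjections
$F_s\to E^\infty_s$ identify $\lim_iF_j/F_i$ with $\prod_{s\le j}E^\infty_s$.
\end{proof}

Under the hypotheses of (c), the spectral sequence thus determines its
target even when it does not converge strongly.

\section{Extension problems} \label{sec:ext}

For an ungraded module $V$, let $V^*=\prod_{n\ge1}V/\bigoplus_{n\ge1}V$.

\begin{lemma} \label{lem:realize}
To each short exact sequence $0\to V'\to V\to V''\to0$ one can associate an
exact couple that converges conditionally to the colimit, with
$E^\infty=RE^\infty=0$ and $W_0\cong V^*$, whose spectral sequence depends
only on $V'$ and $V''$.
\end{lemma}

\begin{proof}
For $n\ge1$, let $A^{(n)}$ be the sequence
$$
\dots\to0\to V'\to V=\dots=V\to V''\to0\to\dots \,,
$$
with $V'$ at $s=-2n-1$ and $V''$ at $s=2n-1$. Let $A_s=\prod_nA^{(n)}_s$,
in internal degree $0$, and form the couple of Example~\ref{ex:cone} with
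$X_s=A_s$. Then $E_s$ is $\cok(A_{s-1}\to A_s)$ in degree $0$ and
$\ker(A_{s-1}\to A_s)$ in degree $1$. The $n$-th factor contributes $V'$ in
filtrations $-2n-1$ and $2n-1$, and $V''$ in filtrations $-2n$ and $2n$.
The only nonzero differentials are the identity maps
$$
d^{4n}_{2n-1}\: V'\to V' \qquad\text{and}\qquad d^{4n}_{2n}\: V''\to V'' \,.
$$
So $E^\infty=RE^\infty=0$. The couple converges conditionally because
$\lim$ and $\Rlim$ commute with products, and each $A^{(n)}_s$ vanishes for
$s\ll0$. For $s\ge0$ the map $A_0=\prod_nV\to A_s$ is onto, and the union of
these kernels is $\bigoplus_nV$. Hence $A_\infty\cong V^*$. For every $s$, the
module $A_s$ has $n$-th factor $V$ for all large $n$, so $F_s=A_\infty$.
By Theorem~\ref{thm:boardman}(a), $W\cong V^*$.
\end{proof}

\begin{theorem} \label{thm:rings}
Let $R$ be left and right noetherian. The following are equivalent.
\begin{enumerate}
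\item[(a)] $R$ is semisimple.
\item[(b)] Exact couples with isomorphic spectral sequences have isomorphic
modules $W$.
\item[(c)] Cartan--Eilenberg systems with isomorphic spectral sequences have
isomorphic modules $\ker(\kappa)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:main}(c) shows that (a) implies (b), and
Theorem~\ref{thm:HR} shows that (b) implies (c).

Suppose that $R$ is not semisimple, and let $J$ be a left ideal that is not
a direct summand. Then $R/J$ is finitely presented but not projective, so it
is not flat. Choose a finitely generated right module $Y$ with
$\Tor_1^R(Y,R/J)\ne0$. Since $Y$ has a resolution by finitely generated free
modules, $\Tor_1^R(Y,V^*)\cong\Tor_1^R(Y,V)^*$ for all $V$. This vanishes for
$V=R$, but not for $V=J\oplus R/J$. Now apply Lemma~\ref{lem:realize} to
$0\to J\to R\to R/J\to0$ and to the split extension. By Theorem~\ref{thm:HR},
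the two resulting Cartan--Eilenberg systems violate (c).
\end{proof}

For $R=\bZ$, the extensions $V=\bZ/4$ and $V=\bZ/2\oplus\bZ/2$ give one
spectral sequence, with each $E^1_s$ finite, and two groups $W$ of
exponents $4$ and $2$.

\section{Linearly ordered systems} \label{sec:orders}

The morphism $\kappa$ is defined for any $\cI$-system. It is an isomorphism if
$\cI$ has a least or a greatest element, so we assume that $\cI$ is nonempty
and has neither. Its coinitiality $\mu$ and cofinality $\theta$ are then infinite
regular cardinals. In this section $\alpha,\beta,\gamma,\delta$ denote ordinals.

\begin{definition}[{cf.~\cite{LHR21}}]
A function $c\:[\mu]^2\to\theta$ is a \emph{subadditive coloring} if
$$
c(\alpha,\delta)\le\max\{c(\alpha,\gamma),c(\gamma,\delta)\}
\quad\text{and}\quad
c(\alpha,\gamma)\le\max\{c(\alpha,\delta),c(\gamma,\delta)\}
$$
for all $\alpha<\gamma<\delta<\mu$. It is \emph{unbounded} if $c([S]^2)$ is
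cofinal in $\theta$ for every cofinal $S\subset\mu$.
\end{definition}

\begin{theorem} \label{thm:orders}
(a) The morphism $\kappa$ is injective for every $\cI$-system if and only if
$\mu\ne\theta$.

(b) The morphism $\kappa$ is surjective for every $\cI$-system if and only if
$\mu=\omega$ or there is no unbounded subadditive coloring $[\mu]^2\to\theta$.
\end{theorem}

Choose a strictly decreasing coinitial sequence $(i_\alpha)_{\alpha<\mu}$ and a strictly
increasing cofinal sequence $(j_\beta)_{\beta<\theta}$, with $i_0<j_0$.
Then $\kappa$ is the interchange morphism of the modules
$H_{\alpha,\beta}=H(i_\alpha,j_\beta)$.

Our counterexamples are made from an inverse system of chain complexes
$(X^-_\alpha)_{\alpha<\mu}$, a direct system $(X^+_\beta)_{\beta<\theta}$, and a chain map
$X^-_0\to X^+_0$. For $i<j_0$ let $X_i=X^-_\alpha$, where $\alpha$ is least with
$i_\alpha\le i$. For $j\ge j_0$ let $X_j=X^+_\beta$, where $\beta$ is least
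with $j\le j_\beta$. Example~\ref{ex:cone} then gives an $\cI$-system with
\begin{equation} \label{eq:model}
H_{\alpha,\beta}=H_*(\cone(X^-_\alpha\to X^+_\beta)) \,.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:orders}(a)]
Let $\mu\ne\theta$, and let $(x_\alpha)_\alpha\in\lim_\alpha H_{\alpha,\beta_0}$
represent an element of $\ker(\kappa)$. Let $\beta(\alpha)\ge\beta_0$ be least
such that $x_\alpha$ maps to zero in $H_{\alpha,\beta(\alpha)}$. This is a
nondecreasing function $\mu\to\theta$. If $\mu<\theta$ it is bounded because
$\theta$ is regular, and if $\mu>\theta$ it is eventually constant because
$\mu$ is regular. In either case the element is zero.

Let $\mu=\theta$. Take $X^-_\alpha=\prod_{\alpha\le\gamma<\mu}R$ and
$X^+_\beta=\prod_{\beta\le\gamma<\mu}R$ in degree $0$, connected by inclusions and by
projections, respectively, with the identity as the chain map. In degree $0$,
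\eqref{eq:model} gives $H_{\alpha,\beta}=\prod_{\beta\le\gamma<\alpha}R$.
So the target of $\kappa$ is zero in this degree, while the source is
$\colim_\beta X^+_\beta\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orders}(b)]
We first prove sufficiency. Let $D_i=\colim_kH(i,k)$, so that
$$
D_j\overset{\partial}\longto H(i,j)\longto D_i\longto D_j
$$
is exact for $i\le j$. Let $x=(x_\alpha)_\alpha\in\lim_\alpha D_{i_\alpha}$.
The element $x_0$ comes from $H(i_0,j)$ for some $j=j_{\beta_0}$, so it
maps to zero in $D_j$. Hence so does each $x_\alpha$, and we can lift
$x_\alpha$ to $y_\alpha\in H_{\alpha,\beta_0}$.

If $\mu=\omega$, we argue as in \cite[5.2]{HR19}. The image of $y_{n+1}$ in
$H_{n,\beta_0}$ is $y_n+\partial z$ for some $z\in D_j$. Replacing $y_{n+1}$ by
$y_{n+1}-\partial z$, for $n=0,1,\dots$ in turn, gives a compatible lift of $x$.

For general $\mu$ and $\alpha<\gamma$, let $c(\alpha,\gamma)$ be the least
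$\beta\ge\beta_0$ such that $y_\alpha$ and $y_\gamma$ have the same image in
$H_{\alpha,\beta}$. If $\alpha<\gamma<\delta$ and $c(\gamma,\delta)\le\beta$,
then $y_\gamma$ and $y_\delta$ have the same image in $H_{\alpha,\beta}$.
Both subadditivity inequalities follow. If $c$ is not unbounded, then
$c\le\beta$ on $[S]^2$ for some $\beta\ge\beta_0$ and some cofinal $S$. The images of the
$y_\alpha$ with $\alpha\in S$ then define an element of $\lim_\alpha H_{\alpha,\beta}$
that maps to $x$.

For necessity, let $\mu>\omega$ and let $c$ be an unbounded subadditive coloring.
Consider the complete graph with vertex set $\mu$. Let $V_\alpha$ be the free
module on the vertices $[\gamma]$ with $\gamma\ge\alpha$, and let $Y$ be the free
module on the edges $[\gamma,\delta]$ with $\gamma<\delta$. Let $Y_\alpha\subset Y$
be spanned by the edges with $\gamma\ge\alpha$, and $Y^\beta\subset Y$ by those with
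$c(\gamma,\delta)\le\beta$. Let $X^-_\alpha$ be the complex
$d\: Y_\alpha\to V_\alpha$ in degrees $1$ and $0$, with
$d[\gamma,\delta]=[\delta]-[\gamma]$, and let $X^+_\beta=Y/Y^\beta$ in degree $1$.
The chain map is the projection $Y\to Y/Y^0$. In degree $1$, \eqref{eq:model} gives
$$
H_{\alpha,\beta}=\bigl(Y/Y^\beta\oplus V_\alpha\bigr)\big/
\{(y,-dy)\mid y\in Y_\alpha\} \,.
$$
Let $\varepsilon\: H_{\alpha,\beta}\to R$ be the sum of the coefficients of the
vertices. Since $\bigcup_\beta Y^\beta=Y$, it induces isomorphisms
$\colim_\beta H_{\alpha,\beta}\cong V_\alpha/dY_\alpha\cong R$. So the target of
$\kappa$ is $R$ in this degree. Suppose that $1$ is in the image. Then for
some $\beta$ there is an element $(w_\alpha)_\alpha\in\lim_\alpha H_{\alpha,\beta}$
with $\varepsilon(w_\alpha)=1$ for all $\alpha$.

There are compatible exact sequences
$$
0\to V_\alpha/d(Y_\alpha\cap Y^\beta)\longto H_{\alpha,\beta}
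\longto Y/(Y_\alpha+Y^\beta)\to0 \,.
$$
The right-hand module is free on the edges with $\gamma<\alpha$ and color greater
than $\beta$, and its transition maps delete edges. The number of edges in the image of
$w_\alpha$ is thus a nondecreasing function $\mu\to\omega$, so it is
eventually constant. Hence a single $y\in Y/Y^\beta$ maps to the image of
$w_\alpha$ for every $\alpha$. After subtracting $(y,0)$, which does not change
$\varepsilon$, we may assume that each $w_\alpha$ lies in the left-hand module.

That module is free on the components of the graph whose vertices are the
$\gamma\ge\alpha$ and whose edges are those of color at most $\beta$.
The support of $w_\alpha$ is finite and nonempty. For $\alpha\le\alpha'$ it is
contained in the image of the support of $w_{\alpha'}$. So its size is
nondecreasing in $\alpha$, and is constant for all $\alpha$ beyond some $\alpha_0$. From there on
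the supports map bijectively to one another. We can therefore choose components
$\Gamma_\alpha$, for $\alpha\ge\alpha_0$, with
$\Gamma_{\alpha'}\subset\Gamma_\alpha$ when $\alpha\le\alpha'$.

Let $r_\alpha=\min\Gamma_\alpha$. We claim that $c(r_\alpha,\gamma)\le\beta$ for
every other $\gamma\in\Gamma_\alpha$. This holds for the neighbors of $r_\alpha$.
If it holds for $\gamma$, then it holds for each neighbor $\delta\ne r_\alpha$ of $\gamma$,
by the first subadditivity inequality when $\gamma<\delta$, and by the second when
$\delta<\gamma$. The claim follows since $\Gamma_\alpha$ is connected.
Hence $c\le\beta$ on all pairs from $\{r_\alpha\mid\alpha\ge\alpha_0\}$.
This set is cofinal, because $r_\alpha\ge\alpha$, which contradicts the unboundedness
of $c$.
\end{proof}

\begin{corollary}
Let $\mu$ be uncountable.
\begin{enumerate}
\item[(a)] If $\theta>\mu$, or if $\theta<\mu$ and $\mu$ is weakly compact, then
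$\kappa$ is an isomorphism for every $\cI$-system.
\item[(b)] If $\theta=\mu$, or if $\theta=\omega$ and $\mu=\omega_1$, then
$\kappa$ is not surjective for some $\cI$-system. In the constructible universe this
holds in all cases not covered by (a).
\item[(c)] Under the Proper Forcing Axiom, if $\theta=\omega$ and $\mu\ge\omega_2$,
then $\kappa$ is an isomorphism for every $\cI$-system.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) If $\theta>\mu$, every coloring has bounded range. If $\mu$ is weakly compact and
$\theta<\mu$, every coloring is constant on the pairs from some cofinal set.

(b) For $\theta=\mu$ take $c(\gamma,\delta)=\delta$. Todorcevic's coloring
$\rho\:[\omega_1]^2\to\omega$ from \cite{Tod87} is subadditive, and it is unbounded
since each $\rho(-,\delta)$ is finite-to-one. By \cite[Theorem~A]{LHR21}, the
principle $\square(\mu)$ gives an unbounded subadditive coloring for each infinite regular
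$\theta<\mu$. By \cite{Jen72}, in the constructible universe $\square(\mu)$ holds for every
uncountable regular $\mu$ that is not weakly compact.

(c) Under this axiom, for regular $\mu\ge\omega_2$, each subadditive coloring
$[\mu]^2\to\omega$ takes only finitely many values on the pairs from some cofinal set
\cite[\S3.1]{LHR21}.
\end{proof}

\begin{remark}
If $\mu=\theta=\omega$, we can restrict an $\cI$-system to a cofinal and coinitial copy of
$\bZ$ without changing $\kappa$. Corollary~\ref{cor:CE} then describes the kernel.
This covers the systems indexed by $\mathbb R$ that arise in Morse homology
\cite{CF11}, with any coefficients.
\end{remark}

\section{Tate spectral sequences} \label{sec:spectra}

We apply Theorem~\ref{thm:main} to two $S^1$-Tate spectral sequences from
\cite[\S8]{HR19}. Both converge conditionally to the colimit and have
$RE^\infty=0$. We take their differentials, which are due to B\"okstedt and Madsen,
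as given. Let $p$ be an odd prime and put $\rho_k=p(p^k-1)/(p-1)$. Here $t$ denotes the
Tate class, of filtration and total degree $-2$. Total degree is what we have called
internal degree, and $\doteq$ means equality up to a unit.

\begin{example}
Let $\hat T(\bZ)=THH(\bZ)^{tC_p}$. The spectral sequence for
$\pi_*(\hat T(\bZ)^{tS^1}/p)$ has
$$
\hat E^2=\bZ/p[t^{\pm1},v^{\pm1},e]/(e^2) \,,
$$
where $v$ has filtration $-2$ and total degree $2p-2$, and $e$ has filtration $0$ and
total degree $2p-1$. (In the notation of \cite[8.3]{HR19}, $v=tf$.)
By \cite{BM95}, the nonzero differentials are
$$
d^{2\rho_{k+1}}(v^mt^n)\doteq v^{m+\rho_k}t^{n+p^{k+1}}e \,,
\qquad\text{where $n=-p^kw$, $k\ge0$, $p\nmid w$,}
$$
and $\hat E^\infty=\bZ/p[v^{\pm1}]\{1,e\}$. No differential lands in an even degree,
so $W$ vanishes there. Its vanishing in odd degrees is left open in
\cite[8.3]{HR19}.

The class $v^mt^n$ has total degree $2N$ when $(p-1)m=N-p^kw$. So the differentials
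landing in degree $2N-1$ are indexed by the pairs $(k,w)$ with $p\nmid w$ and
$w\equiv N \bmod (p-1)$. Their source and target filtrations are
$$
s=\frac{2(p^{k+1}w-N)}{p-1} \,,\qquad
u=\frac{2(p^{k+1}(w-p)+p-N)}{p-1} \,.
$$
For $w<0$ the values of $s$ are bounded above, and for $w>p$ the values of $u$ are
bounded below. So in a suitable quadrant only $0<w<p$ contributes. Exactly one such $w$
is congruent to $N$ modulo $p-1$. For this $w$, as $k$ grows, $s$ increases strictly and
$u$ decreases strictly. These differentials are pairwise nested, each has image $\bZ/p$,
and all but finitely many lie in the quadrant. By Theorem~\ref{thm:main}(b),
$$
W_{2N-1}\cong\prod_{k\ge0}\bZ/p\Big/\bigoplus_{k\ge0}\bZ/p
$$
for every integer $N$. The filtration of $\pi_*(\hat T(\bZ)^{tS^1}/p)$ therefore fails to be
Hausdorff in every odd degree, and this group is its intersection.
\end{example}

\begin{example}
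For the image-of-$J$ spectrum modulo $p$, the differentials of \cite{BM94}, recalled in
\cite[8.2]{HR19}, that land in degree $2N-1$ are indexed by the same pairs $(k,w)$.
Now $s=2p^kw$ and $u=2p^k(w-p)+2$. The same argument gives
$W_{2N-1}\cong\prod_k\bZ/p\big/\bigoplus_k\bZ/p$. This recovers, from the differentials
alone, the group found by Hesselholt and Madsen \cite[4.4]{HM92}.
\end{example}

\end{document}
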